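\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{dis}[theorem]{Discussion}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Expected resurgence from coprime initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

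\begin{abstract}
We give a short proof of the theorems of Grifo, Huneke and Mukundan on the
resurgence of ideals defining Gorenstein rings. Let $I$ be an ideal in a
regular local ring $(R,\m)$ containing a field, and suppose that its associated
primes have height at most $c$, where $c\geq 2$. We show that
$I^{(cn)}\subseteq \m^{\lceil n/N\rceil}I^n$ for some $N$ and all $n\geq 1$,
and deduce that the resurgence of $I$ is less than $c$. No hypothesis on $R/I$,
on saturations, or on the symbolic Rees algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give a simple proof of the main results of
Grifo, Huneke and Mukundan in \cite{GHMGor}. These results compare the ordinary
powers of an ideal $I$ in a regular ring $R$ with its \emph{symbolic powers}
$I^{(n)}=\bigcap_{P\in\Ass(R/I)}(I^nR_P\cap R)$. Let $c$ be the largest height
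of an associated prime of $I$. In the absence of embedded primes, this is the
\emph{big height} of $I$. When $R$ contains a field, $I^{(cn)}\subseteq I^n$
for every $n$ \cite{ELS,HH}. Harbourne proposed that $cn$ could be lowered to
$cn-c+1$ for radical ideals. This fails for $n=2$ \cite{DST}, which led to the
following weaker statement.

\begin{conjecture}[Stable Harbourne \cite{Grifo}]\label{stable}
A radical ideal $I$ of big height $c$ in a regular ring satisfies
$I^{(cn-c+1)}\subseteq I^n$ for all sufficiently large $n$.
\end{conjecture}

The usual approach to this conjecture is through an invariant that records all
failures of containment at once.

\begin{definition}[Bocci--Harbourne \cite{BH}]
The \emph{resurgence} of $I$ is
$\rho(I)=\sup\{\,s/r \mid I^{(s)}\not\subseteq I^r\,\}$.
\end{definition}

Following \cite{GHM}, one says that $I$ has \emph{expected resurgence} if
$\rho(I)<c$. Such an ideal satisfies Conjecture \ref{stable}, because
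$(cn-c+1)/n$ tends to $c$.

The setting of \cite{GHMGor} is a regular local or standard graded ring
$(R,\m)$ containing a field, and an ideal $I$ of height $c\geq2$, homogeneous
in the graded case, with $R/I$ Gorenstein. Two main theorems are proved there.
The first says that $\rho(I)<c$, provided that $I^{(n)}=(I^n:\m^\infty)$ for
all $n$ and that either the characteristic is positive or the symbolic Rees
algebra of $I$ is noetherian. The second says that $I^{(cn)}\subseteq\m I^n$
for all $n\geq 1$. They are special cases of the following two statements.

\begin{theoremx}[Theorem \ref{thm:resurgence}]\label{A}
Let $I$ be a proper ideal in a regular ring containing a field, and let $c$ be
the largest height of an associated prime of $I$. If $c\geq2$, then
$\rho(I)<c$.
\end{theoremx}

\begin{theoremx}[Theorem \ref{thm:containment}]\label{B}
Let $I$ be a proper ideal in a regular local ring $(R,\m)$ containing a field,
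or a proper homogeneous ideal in a standard graded regular ring over a field
with homogeneous maximal ideal $\m$. Let $c\geq2$ be an integer such that every
associated prime of $I$ has height at most $c$. Then there is an integer
$N\geq1$ such that
$$I^{(cn)}\subseteq\m^{\lceil n/N\rceil}I^n\qquad\text{for all }n\geq1.$$
\end{theoremx}

The closest earlier work is by Bisui, H\`a and Mahato
\cite[Theorem 1.2]{BHM}, who recently settled Conjecture \ref{stable} by
proving that every radical ideal of big height at least two in a regular ring
has expected resurgence. Thus Theorem \ref{A} is due to them for radical
ideals, and they also treat mixed characteristic, which we do not. Their proof
compares a Rees valuation with a weight valuation by Cohen factorization,
degenerates the symbolic powers to monomial ideals along a regular deformation,
establishes a condition on the resulting Newton polyhedra, and concludes with a
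limiting convexity argument. These steps are used in equal characteristic as
well. For homogeneous radical ideals in characteristic $0$, they separately
obtain Theorem \ref{B} with $N=1$, using Nadel vanishing
\cite[Theorem 1.5]{BHM}.

Our proof needs none of these constructions. Nor does it use the ingredients of
\cite{GHMGor}, namely Gorenstein duality, the theorem of Takagi and Yoshida
\cite{TY}, and the linear growth of primary decompositions. It rests instead on
one observation, Proposition \ref{key}. In characteristic $p$, a suitable power
$f^j$ of an element $f\in I^{(cn)}$ lies in the Frobenius power $I^{[q]}$, and
it stays there when a small factor $f^k$ is exchanged for a power of an element
of $I$. Making this exchange with two elements whose initial forms are coprime
forces the coefficients of $f^j$ on the generators of $I^{[q]}$ to have order
growing linearly with $q$. The surrounding Frobenius argument follows Hochster
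and Huneke \cite{HH,HHFine}, and the exchange has a polyhedral counterpart in
the perturbation of exponent vectors in \cite[Lemma 3.5]{BHM}.

Section \ref{sec:p} proves the containment in prime characteristic, with an
explicit $N$. Section \ref{sec:res} shows that such containments give expected
resurgence. Section \ref{sec:0} carries the containment to characteristic $0$,
which is possible because $N$ does not depend on $p$, and concludes the proofs
of both theorems.

\section{Prime characteristic}\label{sec:p}

\begin{dis}\label{disc}
Let $(R,\m)$ be a regular local ring of dimension $d$. For $x\neq0$, write
$\ord x$ for the $\m$-adic order of $x$, and $x^*$ for its initial form in
$\gr_\m(R)$. This graded ring is a polynomial ring over a field, so it has
unique factorization and $(xy)^*=x^*y^*$. The Zariski--Nagata theorem
\cite[(38.3)]{Nagata} says that $P^{(n)}\subseteq\m^n$ for every prime $P$.
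Hence $I^{(n)}\subseteq\m^n$ for every proper ideal $I$.

A proper ideal $I$ of height at least two contains elements $g,h$ of the same
order with $g^*,h^*$ coprime. Indeed, the ideal $I^*$ of initial forms has the
same height as $I$, since $\gr_\m(R)/I^*=\gr_\m(R/I)$. Take any nonzero
$g\in I$. By homogeneous prime avoidance, some form $h^*$ with $h\in I$ is
divisible by no prime factor of $g^*$. Now replace $g$ and $h$ by powers having
the same order.

We write $\ell(I_P)$ for the analytic spread of $IR_P$. It is at most the
height of $P$, and it is the least number of generators of a reduction of
$IR_P$ once the residue field has been made infinite \cite[Chapter 8]{HS}.

Suppose now that $R$ has characteristic $p>0$. The letter $q$ always denotes a
power of $p$, and $J^{[q]}$ is the ideal generated by the $q$th powers of the
elements of $J$. Since Frobenius is flat \cite{Kunz}, we have
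$(J^{[q]}:x^q)=(J:x)^{[q]}$. If $z_1,\dots,z_\mu$ is a minimal generating set
of an ideal, it follows that
\begin{equation}\label{relations}
r_1z_1^q+\dots+r_\mu z_\mu^q=0\quad\Longrightarrow\quad
r_1,\dots,r_\mu\in\m^{q}.
\end{equation}
For instance,
$r_1\in((z_2,\dots,z_\mu):z_1)^{[q]}\subseteq\m^{[q]}\subseteq\m^q$.
\end{dis}

For the rest of this section, $(R,\m)$ is a regular local ring of dimension $d$
and characteristic $p>0$. The next proposition takes over the role that the
Gorenstein hypothesis plays in \cite[Proposition 2.2]{GHMGor}.

\begin{proposition}\label{key}
Let $u\in\m^s$ be nonzero, and let $x,y$ be nonzero elements of order at most
$q-s$ whose initial forms are coprime. If $J$ is an ideal and $F\in R$
satisfies $uF,\,xF,\,yF\in J^{[q]}$, then $uF\in\m^sJ^{[q]}$.
\end{proposition}

\begin{proof}
Choose minimal generators $z_i$ of $J$, and write $uF=\sum r_iz_i^q$ and
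$xF=\sum r_i'z_i^q$. Then $\sum(xr_i-ur_i')z_i^q=0$, so $xr_i\equiv ur_i'$
modulo $\m^q$ by \eqref{relations}. Suppose that $\ord r_i<s$ for some $i$.
Then $\ord(xr_i)<q$, so $xr_i$ and $ur_i'$ have the same initial form, and
$u^*$ divides $x^*r_i^*$. In the same way, $u^*$ divides $y^*r_i^*$. Since
$x^*$ and $y^*$ are coprime, $u^*$ divides $r_i^*$. This contradicts
$\ord r_i<s\leq\ord u$.
\end{proof}

We also need the pigeonhole estimate of Hochster and Huneke \cite{HH}, whose
proof we recall.

\begin{lemma}\label{pigeon}
Let $I$ be a proper ideal with $\ell(I_P)\leq c$ for all $P\in\Ass(R/I)$. Then
there is an integer $a\geq0$ such that $I^{(cq+a)}\subseteq I^{[q]}$ for all
$q$.
\end{lemma}

\begin{proof}
Let $P\in\Ass(R/I)$. In the faithfully flat extension $S=R_P[X]_{PR_P[X]}$ of
$R_P$, the ideal $IS$ has a reduction $Y$ with $c$ generators, say
$I^{a+1}S=YI^aS$. One value of $a$ serves for all $P$. Then
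$I^{cq+a}S\subseteq Y^{cq}\subseteq Y^{[q]}$, so
$I^{cq+a}R_P\subseteq I^{[q]}R_P$. Given $f\in I^{(cq+a)}$, prime avoidance now
provides a nonzerodivisor $u$ on $R/I$ with $uf\in I^{[q]}$. Hence
$f\in(I^{[q]}:u^q)=(I:u)^{[q]}=I^{[q]}$.
\end{proof}

\begin{theorem}\label{thm:p}
Let $I$ be a proper ideal with $\ell(I_P)\leq c$ for all $P\in\Ass(R/I)$.
Suppose that $g,h\in I$ have order $e$ and coprime initial forms, and put
$N=d(e+1)$. Then $I^{(cn)}\subseteq\m^{\lceil n/N\rceil}I^n$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Fix $n$ and a nonzero $f\in I^{(cn)}$. Put $t=\lceil n/N\rceil-1$ and
$K=\m^tI^n$. We must show that $f\in\m K$. Take $a$ as in Lemma \ref{pigeon},
and for large $q$ set
$$j=\left\lceil\frac{q+a}{n}\right\rceil,\qquad
k=\left\lfloor\frac{q}{cn(e+1)}\right\rfloor,\qquad s=cnk.$$
Note that $k\leq j$. The elements $f^k$, $g^s$ and $h^s$ all lie in $I^{(s)}$,
so their products with $F=f^{j-k}$ lie in
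$I^{(cnj)}\subseteq I^{(cq+a)}\subseteq I^{[q]}$. Moreover
$f^k\in I^{(s)}\subseteq\m^s$, while $g^s$ and $h^s$ have coprime initial forms
and order $es\leq q-s$. Proposition \ref{key} gives
$$f^j\in\m^sI^{[q]}.$$

Put $b=ns-dtq$. Since $n\geq d(e+1)t+1$ and $s>\frac{q}{e+1}-cn$, we have
$b>\frac{q}{e+1}-cn^2$, so $b$ tends to infinity with $q$. Take $n$th powers in
the last display. As $nj\leq q+a+n$ and $\m^{dq}\subseteq\m^{[q]}$, we obtain
$$f^{a+n}f^q\in\m^{ns}(I^n)^{[q]}\subseteq\m^bK^{[q]}.$$

Suppose that $f\notin\m K$. Then $f\notin\m(K+(f))$, so $K+(f)$ has a minimal
generating set $z_1,\dots,z_\mu$ with $z_1=f$. Write
$f^{a+n}z_1^q=\sum r_iz_i^q$ with all $r_i\in\m^b$. By \eqref{relations},
$f^{a+n}\in\m^b+\m^q$. This holds for all large $q$, so $f^{a+n}=0$, a
contradiction.
\end{proof}

\begin{remark}
The last paragraph is the known fact that the special part of the tight closure
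of $K$, in the sense of \cite{HV}, is $\m K$ when $R$ is regular. A similar
step ends the proof of \cite[Theorem 2.3]{GHMGor}.
\end{remark}

\section{Expected resurgence}\label{sec:res}

That a linearly growing factor as in Theorem \ref{thm:p} leads to expected
resurgence was discovered in \cite[Section 2]{GHM}. We prove the version we
need by the valuative method of \cite{DFMS,DD}, which is also used in
\cite{BHM}.

Two classical facts are required. Let $I$ be a nonzero proper ideal with $\mu$
generators in a regular domain $R$. First, there are finitely many
integer-valued valuations $v$, the Rees valuations of $I$, which are
nonnegative on $R$ and positive on $I$, such that $f\in\overline{I^r}$ if and
only if $v(f)\geq r\,v(I)$ for each of them \cite[Theorem 10.2.2]{HS}. Second,
the Brian\c{c}on--Skoda theorem gives $\overline{I^{r+\mu}}\subseteq I^r$ for
all $r\geq 1$ \cite[Theorem 13.3.3]{HS}.

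\begin{lemma}\label{criterion}
Let $I$ be a nonzero proper ideal in a regular domain $R$, and let $c$ be a
positive integer. Suppose that for each prime $Q\supseteq I$ there is an
integer $N_Q\geq1$ such that
$$I^{(cn)}R_Q\subseteq Q^{\lceil n/N_Q\rceil}I^nR_Q
\qquad\text{for all }n\geq1.$$
Then $\rho(I)<c$.
\end{lemma}

\begin{proof}
If $v$ is a Rees valuation of $I$ with center $Q$, the hypothesis gives
$v(I^{(cn)})\geq n\,v(I)+n/N_Q$. There are finitely many such $v$, so there is
a real number $\lambda>1$ with $v(I^{(cn)})\geq\lambda n\,v(I)$ for all $v$ and
$n$. Consequently
$$I^{(cn)}\subseteq\overline{I^{r+\mu}}\subseteq I^r
\qquad\text{whenever }\lambda n\geq r+\mu.$$
The hypothesis also gives $I^{(cr)}\subseteq I^r$ for all $r$, as this can be
checked locally. So if $I^{(s)}\not\subseteq I^r$, then
$s<c\lceil(r+\mu)/\lambda\rceil$ and $s\leq cr-1$, whence
$$\frac sr\leq\min\left\{\frac c\lambda+\frac{c(\mu+1)}{r},\ \
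c-\frac1r\right\}.$$
The first bound keeps $s/r$ uniformly below $c$ for all large $r$, and the
second does so for the finitely many remaining $r$.
\end{proof}

\section{Characteristic zero and the main theorems}\label{sec:0}

It remains to carry out a standard reduction to characteristic $p$. We use it
in the form given by Aschenbrenner and Schoutens, which applies directly to
every regular local ring containing $\mathbb{Q}$.

\begin{theorem}[{\cite[Section 4]{AS}; see also \cite[Chapter 7]{Schoutens}}]
\label{hull}
Let $\kappa$ be a field of characteristic $0$. There exist a family of fields
$\kappa_w$ of prime characteristic, an ultraproduct $B$ of the rings
$R_w=\kappa_w[[X_1,\dots,X_d]]$, and a faithfully flat homomorphism
$\kappa[[X_1,\dots,X_d]]\to B$ that sends each $X_i$ to the class of the
constant family $X_i$.
\end{theorem}

\begin{dis}\label{transfer}
Let $(R,\m)$ be a regular local ring of dimension $d$ containing $\mathbb{Q}$.
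Applying Theorem \ref{hull} to its completion gives a faithfully flat map
$R\to B$. Represent the image of each $x\in R$ by a family $(x_w)$. For an
ideal $J$ of $R$, fix finitely many generators, and let $J_w\subseteq R_w$ be
generated by their components. Then $JB$ consists of the classes of the
families that lie in $J_w$ for \emph{almost all} $w$, that is, on a set
belonging to the ultrafilter. Also, $\m_w$ is the maximal ideal of $R_w$ for
almost all $w$.

By faithful flatness, extension to $B$ commutes with sums, products and colons
of ideals, and it preserves and reflects containments. In $B$, these operations
and containments are computed componentwise for almost all $w$. Therefore any
finite list of containments and non-containments in $R$, between ideals formed
from given elements and ideals by sums, products and colons, remains true in
$R_w$ for almost all $w$.
\end{dis}

\begin{proposition}\label{prop:0}
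Theorem \ref{thm:p} also holds when $(R,\m)$ is a regular local ring of
dimension $d$ containing $\mathbb{Q}$.
\end{proposition}

\begin{proof}
Suppose that $f\in I^{(cn)}$ is a counterexample. We record this by finitely
many relations as in Discussion \ref{transfer}, beginning with
\begin{equation}\label{data1}
g,h\in I\subseteq\m,\qquad f\notin\m^{\lceil n/N\rceil}I^n.
\end{equation}

For each $P\in\Ass(R/I)$ the residue field of $R_P$ is infinite, so there is an
ideal $Y_P$ of $R$, given by $c$ generators in $I$, with
$I^{a+1}R_P=Y_PI^aR_P$. We take $a$ independent of $P$. Prime avoidance gives
$u\in R$ such that
\begin{equation}\label{data2}
Y_P\subseteq I,\qquad (I:u)=I,\qquad uf\in I^{cn},\qquad
u\in\sum_{P}\,(Y_PI^a:I^{a+1}).
\end{equation}

Finally, put $x_1=g$ and $x_2=h$, and extend their initial forms to a
homogeneous system of parameters $x_1^*,\dots,x_d^*$ of $\gr_\m(R)$, of degrees
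$e_1,\dots,e_d$. By Nakayama's lemma, for some $l\geq\max_i e_i$ we have
\begin{equation}\label{data3}
x_i\in\m^{e_i},\qquad \m^l=\sum_{i=1}^d x_i\m^{l-e_i}.
\end{equation}

Choose $w$ such that $\m_w$ is the maximal ideal of $R_w$ and
\eqref{data1}--\eqref{data3} hold in $R_w$. By \eqref{data2}, no associated
prime of $I_w$ contains $u_w$. Hence $f_w\in I_w^{(cn)}$, and locally at each
associated prime of $I_w$, one of the $c$-generated ideals $(Y_P)_w$ is a
reduction of $I_w$. By \eqref{data3}, the classes of the $(x_i)_w$ in degrees
$e_i$ form a homogeneous system of parameters of the $d$-dimensional polynomial
ring $\gr_{\m_w}(R_w)$. In particular, $g_w$ and $h_w$ have order $e$ and
coprime initial forms. Now \eqref{data1} contradicts Theorem \ref{thm:p} for
$I_w$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{theorem}\label{thm:containment}
Under the hypotheses of Theorem \ref{B}, there is an integer $N\geq1$ such that
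$I^{(cn)}\subseteq\m^{\lceil n/N\rceil}I^n$ for all $n\geq1$. In particular,
$I^{(cn)}\subseteq\m I^n$ for all $n\geq 1$.
\end{theorem}

\begin{proof}
Homogeneous ideals are contracted from $R_\m$, so we may assume that $R$ is
local. If $I$ has height at least two, as it does in \cite{GHMGor}, choose
$g,h$ as in Discussion \ref{disc} and apply Theorem \ref{thm:p} or Proposition
\ref{prop:0}.

The zero ideal needs no argument, so suppose that $I$ has height one. If
$I=(x)$, then $I^{(cn)}=(x^{cn})\subseteq\m^nI^n$ because $c\geq2$. Otherwise,
unique factorization gives $I=xJ$ with $J$ a proper ideal of height at least
two. The prime factors of $x$ generate minimal primes of $I$, and
$\Ass(R/J)\subseteq\Ass(R/I)$ because $R/J\cong(x)/I$. Therefore
$I^{(cn)}\subseteq x^{cn}J^{(cn)}$, and the result for $J$ implies the result
for $I$.
\end{proof}

\begin{theorem}\label{thm:resurgence}
Under the hypotheses of Theorem \ref{A}, we have $\rho(I)<c$.
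\end{theorem}

\begin{proof}
A regular ring is a finite product of regular domains, and no containment fails
in a factor where $I$ is zero or the unit ideal. So we may assume that $R$ is a
domain and that $I$ is nonzero and proper, with associated primes of height at
most $c$. For each prime $Q\supseteq I$, the associated primes of $IR_Q$ come
from those of $I$. Thus they have height at most $c$, and
$I^{(cn)}R_Q\subseteq(IR_Q)^{(cn)}$. Theorem \ref{thm:containment}, applied in
each $R_Q$, gives the hypothesis of Lemma \ref{criterion}.
\end{proof}

\begin{remark}
For $c\geq2$, the containment $I^{(cn)}\subseteq\m I^n$ lowers by one the
symbolic exponent in the containment $I^{(cn+1)}\subseteq\m I^n$ of \cite{TY};
see also \cite{HHFine}. The case $c=2$, $n=1$ says that $P^{(2)}\subseteq\m P$
for every prime $P$ of height two in a regular local ring containing a field.
This is the height two case of the containment considered by Eisenbud and Mazur
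\cite{EM}.
\end{remark}

\end{document}
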